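\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\corank}{corank}

\begin{document}

\title[Finitely graded Kac-Moody algebras]
{A short proof of the structure theorem for finitely graded Kac-Moody
Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

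\begin{abstract}
H. Ben Messaoud and G. Rousseau described the gradations, with finite
dimensional weight spaces, of an indecomposable symmetrizable Kac-Moody
algebra by a Kac-Moody root system. We give a short proof of their two main
theorems. Compatible root bases come from an elementary argument on ideals,
which is the same in finite, affine and indefinite type. The grading
subalgebras attached to $C$-admissible pairs and to admissible quotients come
from a single criterion, proved with finite dimensional $\sltwo$-modules.
No classification and no description of the Tits cone is needed.
\end{abstract}

\maketitle

\noindent\textit{2020 Mathematics Subject Classification.} 17B67.

\medskip\noindent
\textit{Key words and phrases.} Kac-Moody algebra, root gradation,
$C$-admissible pair, adapted root basis.

\bigskip\noindent
\textbf{Introduction.}
Root-graded Lie algebras go back to S. Berman and R. Moody \cite{bmo}, whose
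work on finite root systems was continued in particular by G. Benkart and
E. Zelmanov \cite{bz}. One may also fix the Lie algebra and ask for all its
gradations. J. Nervi studied this question for simple finite dimensional
algebras \cite{n1} and for affine algebras \cite{n2}, with the help of the
$C$-admissible subalgebras of H. Rubenthaler \cite{rub}. H. Ben Messaoud and
G. Rousseau \cite{br} then treated all indecomposable symmetrizable Kac-Moody
algebras, the weight spaces being finite dimensional. H. Ben Messaoud and
M. Layouni \cite{bl} built on that work to study decomposable algebras.

Our purpose is to give a simpler proof of the two main theorems of \cite{br}.
The terms used in them are recalled in Definitions \ref{defgrad} and
\ref{defadm}. The first theorem constructs gradations. We state it without
assuming indecomposability, since the second theorem needs it in this form.

\medskip\noindent
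\textbf{Theorem 1.} (cf. \ref{criterion}, \ref{thmJ}) \textit{Let $\g$ be the
Kac-Moody algebra of a symmetrizable generalized Cartan matrix $A$ indexed by
$I$, and let $(I,J)$ be a $C$-admissible pair. Then $\g$ contains a Kac-Moody
subalgebra $\g^J$ whose generalized Cartan matrix $A^J$ is indexed by
$I\setminus J$, and $\g$ is finitely graded by the root system $\Delta^J$ of
$\g^J$, with grading subalgebra $\g^J$. The matrix $A^J$ is symmetrizable, and
it is indecomposable if $A$ is.}

\medskip
The second theorem describes an arbitrary finite gradation.

\medskip\noindent
\textbf{Theorem 2.} (cf. \ref{adapted}, \ref{triples}, \ref{contain})
\textit{Assume that the indecomposable symmetrizable Kac-Moody algebra $\g$ is
finitely $\Sigma$-graded, with grading subalgebra $\m$ and
$\Sigma=\Delta(\m,\fa)$.}

\textit{1) Some Cartan subalgebra $\h$ of $\g$ contains $\fa$, and restriction
to $\fa$ is a surjection $\rho_a:\Delta\cup\{0\}\to\Sigma\cup\{0\}$, where
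$\Delta=\Delta(\g,\h)$. Given a root basis
$\Pi_a=\{\gamma_s\mid s\in\overline I\}$ of $\Sigma$, there is a root basis
$\Pi=\{\alpha_i\mid i\in I\}$ of $\Delta$ for which
$\rho_a(\Delta^+)\subset\Sigma^+\cup\{0\}$. The set
$J=\{i\in I\mid\rho_a(\alpha_i)=0\}$ is of finite type, and the roots killed by
$\rho_a$ are exactly those of $\Delta_J=\Delta\cap\sum_{j\in J}\Z\alpha_j$.}

\textit{2) Split $I\setminus J$ into
$I'_{re}=\{i\mid\rho_a(\alpha_i)\in\Pi_a\}$ and its complement $I'_{im}$. Let
$I_{re}$ be the union of those connected components of $I'_{re}\cup J$ which
meet $I'_{re}$, and put $J_{re}=J\cap I_{re}$. Then $(I_{re},J_{re})$ is a
$C$-admissible pair.}

\textit{3) One can choose the Kac-Moody subalgebra $\g(I_{re})$ attached to
$I_{re}$, and its subalgebra $\g(I_{re})^{J_{re}}$ given by Theorem 1, so that
\[
\m\subset\g(I_{re})^{J_{re}}\subset\g(I_{re})\subset\g .
\]
The algebra $\g(I_{re})$ is finitely $\Delta(I_{re})^{J_{re}}$-graded with
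grading subalgebra $\g(I_{re})^{J_{re}}$, and each of these two algebras is
finitely $\Sigma$-graded with grading subalgebra $\m$.}

\medskip
To our knowledge the only earlier proof is that of \cite{br}. It obtains the
basis $\Pi$ from N. Bardy's results on linkable imaginary roots \cite{ba}, from
the description of the closure of the Tits cone, and from an adaptation of the
proof of \cite[Prop.~5.8]{kac}; the finite, affine and indefinite types are
handled separately. We replace all of this by Proposition \ref{sign}. The
positive root spaces of large height split, according to the sign of their
degree, into two commuting subspaces. The elements commuting with a tail of one
of them form an ideal of $\g$, and this forces one of the two to be finite
dimensional.

For Theorem 1, the proof in \cite{br} uses the table of irreducible
$C$-admissible pairs and the longest elements of their Weyl groups to
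symmetrize $A^J$. It establishes integrability and finiteness of multiplicities
by two further arguments. Here symmetrizability is one line of computation with
the invariant form, and both other properties follow from the fact that an
ellipsoid contains finitely many lattice points (Lemma \ref{finite}). Bounding
roots by their norm in this way is familiar from level decompositions, see
e.g.\ \cite{dhn}.

Three steps are kept, in shortened form, from \cite{br}, which itself builds on
\cite{n1,n2}: the verification of the Serre relations, the decomposition
\eqref{decomp} of the generators of $\m$, and the use of the center of $\m$ in
Lemma \ref{real}. The induction on height in Proposition \ref{criterion} and
the passage to a dominant conjugate in Proposition \ref{sign} are the usual
ones \cite[Thm.~5.4, Prop.~3.12]{kac}. No result of \cite{br}, \cite{bl},
\cite{n1}, \cite{n2} or \cite{rub} is assumed.

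Theorems 1 and 2 are proved in sections \ref{s2} and \ref{s3}. Section
\ref{s4} is not needed for them. It shows that the same arguments recover the
reduction, in \cite{br}, of the finite, affine and hyperbolic cases to
$C$-admissible pairs and admissible quotients.

\section{Preliminaries}\label{s1}

We fix the notation, list the standard results to be used, and recall what a
finite gradation is. The ground field is $\C$ and the general reference is
\cite{kac}.

\subsection{Kac-Moody algebras}
A \emph{realization} of a square matrix $A=(a_{i,j})_{i,j\in I}$ consists of a
vector space $\h$ and linearly independent families $(\alpha_i)$ in $\h^*$ and
$(\alpha_i^\vee)$ in $\h$ such that $\alpha_j(\alpha_i^\vee)=a_{i,j}$ and
$\dim\h=|I|+\corank A$. Given the other conditions, the last one is equivalent
to
\begin{equation}\label{minimal}
\bigcap_{i\in I}\ker\alpha_i\subset\sum_{i\in I}\C\alpha_i^\vee ,
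\end{equation}
because the left side has dimension $\dim\h-|I|$ and meets the right side in
dimension $\corank A$.

From now on $A$ is a symmetrizable generalized Cartan matrix. Its Kac-Moody
algebra $\g$ is generated by $\h$ and the Chevalley generators $e_i,f_i$,
subject to
\begin{equation}\label{serre}
\begin{gathered}
{[\h,\h]}=0,\quad [h,e_i]=\alpha_i(h)e_i,\quad [h,f_i]=-\alpha_i(h)f_i,\quad
[e_i,f_j]=\delta_{i,j}\alpha_i^\vee,\\
(\ad e_i)^{1-a_{i,j}}e_j=(\ad f_i)^{1-a_{i,j}}f_j=0\qquad(i\ne j).
\end{gathered}
\end{equation}
We write $Q$, $\Delta=\Delta^+\cup\Delta^-$ and $W=\langle r_i\rangle$ for the
root lattice, the root system and the Weyl group. The root spaces $\g_\alpha$
are finite dimensional. A \emph{root basis} is the set $\Pi$ of simple roots of
a system of Chevalley generators. For $w\in W$, both $w$ and $-w$ are induced
by automorphisms of $\g$, so $\pm w\Pi$ is again a root basis.

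For $K\subset I$ put
\[
Q_K=\sum_{i\in K}\Z\alpha_i,\qquad \Delta_K=\Delta\cap Q_K,\qquad
\h'_K=\sum_{i\in K}\C\alpha_i^\vee,\qquad \h^K=\bigcap_{i\in K}\ker\alpha_i .
\]
Suppose that a subspace $\h_K$ of $\h$ containing $\h'_K$ is, with the
$\alpha_i,\alpha_i^\vee$ for $i\in K$, a realization of
$A_K=(a_{i,j})_{i,j\in K}$. Then
$\g(K)=\h_K\oplus\bigoplus_{\alpha\in\Delta_K}\g_\alpha$ is the Kac-Moody
algebra of $A_K$. We say that $K$ is of \emph{finite type} if all its connected
components are. In that case $\h_K=\h'_K$ and $\h'_K\cap\h^K=0$.

\subsection{Standard results}
Besides the finite dimensional representations of $\sltwo$, the proofs of
Theorems 1 and 2 use the following facts.

\smallskip\noindent
(K1) Every nonzero ideal of $\g$ meets $\h$ nontrivially (\cite{gk},
\cite[Thm.~9.11]{kac}). If $A$ is indecomposable, every ideal not contained in
$\h$ contains all the $e_i$ and $f_i$ \cite[Prop.~1.7]{kac}.

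\smallskip\noindent
(K2) There is an invariant symmetric bilinear form $(\cdot|\cdot)$ on $\g$,
nondegenerate on $\h$, with $(\alpha_i^\vee|h)=\epsilon_i\alpha_i(h)$ for
$h\in\h$ and some $\epsilon_i>0$. Thus $\h^K$ is the orthogonal of $\h'_K$ in
$\h$. The induced form is real on $Q$, and
$(\alpha|\alpha)\le\max_i(\alpha_i|\alpha_i)$ for every root $\alpha$
\cite[Thm.~2.2, Prop.~5.2]{kac}.

\smallskip\noindent
(K3) $K$ is of finite type if and only if $\Delta_K$ is finite. Then $\g(K)$ is
semisimple, its simple ideals are the $\g(C)$ for the connected components $C$
of $K$, and the form is positive definite on $\sum_{i\in K}\R\alpha_i$ and on
$\sum_{i\in K}\R\alpha_i^\vee$ \cite[Prop.~4.9]{kac}.

\smallskip\noindent
(K4) The following holds for every generalized Cartan matrix. Roots have
connected support, $\Delta\cap\Z\alpha_i=\{\pm\alpha_i\}$, and $r_i$ permutes
$\Delta^+\setminus\{\alpha_i\}$. If $\beta\in\Delta^+$ and
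$\beta(\alpha_i^\vee)<0$, then $\beta+\alpha_i\in\Delta$; by induction,
$\sum_{i\in C}\alpha_i$ is a root for every nonempty connected $C\subset I$.
A nonzero $\beta\in\sum\Z_{\ge0}\alpha_i$ with connected support and
$\beta(\alpha_i^\vee)\le0$ for all $i$ is an imaginary root
\cite[\S\S1.3, 1.6, 3.6, 3.7 and Lemma 5.3]{kac}.

\smallskip\noindent
(K5) Every $\ad$-diagonalizable subalgebra of $\g$ is mapped into $\h$ by an
automorphism of $\g$ \cite{pk}. As in \cite{br}, this serves only to arrange
that $\fa\subset\h$.

\begin{lem}\label{finite}
Let $K\subset I$ be of finite type.

1) Each coset of $Q_K$ in $Q$ contains only finitely many roots.

2) Let $(X,H,Y)$ be an $\sltwo$-triple in $\g(K)$ with $H\in\h$. Then
$(X|Y)>0$, and $(H|h)=\lambda\,(X|Y)$ whenever $h\in\h$ and $[h,X]=\lambda X$.
\end{lem}

\begin{proof}
1) For $\beta\in Q$, the function $\xi\mapsto(\beta+\xi|\beta+\xi)$ tends to
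$+\infty$ on the lattice $Q_K$ by (K3), whereas the norms of roots are bounded
above by (K2).

2) Invariance gives $(H|h)=([h,X]|Y)$, whence the formula. In particular
$2(X|Y)=(H|H)$. The $\alpha_i(H)$, $i\in K$, are integers, so $H$ is a nonzero
element of $\sum_{i\in K}\R\alpha_i^\vee$ and $(H|H)>0$.
\end{proof}

\subsection{Finite gradations}
For a commutative subalgebra $\fa$ of $\g$ and $\gamma\in\fa^*$, let $V_\gamma$
be the corresponding weight space in $\g$. If $\fa\subset\h$, we write $\rho_a$
for restriction to $\fa$; the set of weights is then $\rho_a(\Delta\cup\{0\})$.

\begin{defn}[\cite{br}]\label{defgrad}
Let $\m\subset\g$ be a Kac-Moody algebra with Cartan subalgebra $\fa$ and root
system $\Sigma$. One says that $\g$ is \emph{finitely $\Sigma$-graded}, with
\emph{grading subalgebra} $\m$, if
$\g=\bigoplus_{\gamma\in\Sigma\cup\{0\}}V_\gamma$ and every $V_\gamma$ is
finite dimensional.
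\end{defn}

\noindent
\textbf{N.B.} We assume neither that $\m$ is symmetrizable nor that it is
indecomposable.

\section{Gradations defined by $C$-admissible pairs}\label{s2}

In this section $A$ may be decomposable.

\begin{defn}[\cite{rub,n1,n2,br}]\label{defadm}
Let $J\subset I$ be of finite type. For $k\in I\setminus J$, let $I_k$ be the
connected component of $k$ in $J\cup\{k\}$. The pair $(I,J)$ is
\emph{$C$-admissible} if, for every $k\in I\setminus J$:

(i) $I_k$ is of finite type;

(ii) the element $H_k\in\h'_{I_k}$ defined by $\alpha_i(H_k)=2\delta_{i,k}$
$(i\in I_k)$ belongs to an $\sltwo$-triple $(E_k,H_k,F_k)$ of $\g(I_k)$;

(iii) the eigenvalues of $\ad H_k$ on $\g(I_k)$ lie in $\{0,\pm2\}$.
\end{defn}

We deduce Theorem 1 from the following criterion.

\begin{prop}\label{criterion}
Let $\fa$ be a subspace of $\h$ and let
$(\fa,(\gamma_s),(\gamma_s^\vee))$ be a realization of a matrix
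$B=(b_{s,t})_{s,t\in S}$, with $S\ne\emptyset$. Assume that each
$\rho_a(\alpha_i)$ is $0$ or one of the $\gamma_s$, and that for every $s$:

(a) $K_s=\{i\in I\mid\rho_a(\alpha_i)\in\{0,\gamma_s\}\}$ is of finite type,
and $V_{n\gamma_s}=0$ for $n\ge2$;

(b) there is an $\sltwo$-triple $(X_s,\gamma_s^\vee,Y_s)$ with
$X_s\in V_{\gamma_s}$ and $Y_s\in V_{-\gamma_s}$.

\noindent
Then $B$ is a symmetrizable generalized Cartan matrix, indecomposable if $A$
is. The subalgebra $\m$ generated by $\fa$ and the $X_s,Y_s$ is the Kac-Moody
algebra of $B$, and it grades $\g$ finitely.
\end{prop}

\begin{proof}
Let $\Omega=-\Omega$ be the set of nonzero weights of $\fa$ in $\g$. The
coordinates of a weight on the $\gamma_s$ are integers of the same sign. In
particular $\gamma_s-\gamma_t$ is not a weight for $s\ne t$.

\emph{1) Finiteness.} Fix $s$ and a weight $\gamma$, possibly $0$. If a root
$\alpha$ restricts into $\gamma+\Z\gamma_s$, its coordinates outside $K_s$ are
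bounded in terms of $\gamma$, since they all have the same sign. So these roots
lie in finitely many cosets of $Q_{K_s}$. By Lemma \ref{finite},
$\bigoplus_{n\in\Z}V_{\gamma+n\gamma_s}$ is a finite dimensional module for the
triple $(X_s,\gamma_s^\vee,Y_s)$. Hence $V_\gamma$ is finite dimensional, and
$\Omega$ is stable under
$R_s:\gamma\mapsto\gamma-\gamma(\gamma_s^\vee)\gamma_s$.

\emph{2) Relations.} For $s\ne t$ we have
$[X_s,Y_t]\in V_{\gamma_s-\gamma_t}=0$. Thus $Y_t$ is a highest weight vector
of weight $-b_{s,t}$ in one of the modules of 1). It follows that
$b_{s,t}\in\Z_{\le0}$ and $(\ad Y_s)^{1-b_{s,t}}Y_t=0$. Likewise
$(\ad X_s)^{1-b_{s,t}}X_t=0$. As $V_{\pm\gamma_t}\subset\g(K_t)$, Lemma
\ref{finite} gives
\[
b_{s,t}\,(X_t|Y_t)=(\gamma_s^\vee|\gamma_t^\vee),\qquad (X_t|Y_t)>0 .
\]
So $B$ is a symmetrizable generalized Cartan matrix, and the generators of $\m$
satisfy the relations \eqref{serre} for $B$. The resulting surjection
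$\g(B)\to\m$ is injective on $\fa$, hence bijective by (K1). Let $\Sigma$ be
the root system of $\m$.

\emph{3) Supports.} Consider a path in $I$, without repeated vertices, whose
two ends restrict to $\gamma_s$ and $\gamma_t$ and whose other vertices
restrict to $0$. The sum of its simple roots is a root by (K4), so
$\gamma_s+\gamma_t\in\Omega$. Then $b_{s,t}\ne0$, for otherwise
$R_s(\gamma_s+\gamma_t)=\gamma_t-\gamma_s$ would be a nonzero weight. Now cut
any path at its vertices with nonzero restriction. We see that, for a connected
$C\subset I$, the set of $s$ such that $\gamma_s=\rho_a(\alpha_i)$ for some
$i\in C$ is connected in the diagram of $B$. Therefore every element of
$\Omega$ has connected support, and $B$ is indecomposable if $A$ is.

\emph{4) Weights are roots.} We show by induction on the height that a positive
$\gamma\in\Omega$ belongs to $\Sigma$. If $\gamma$ is a multiple of some
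$\gamma_s$, this follows from (a). If $\gamma(\gamma_s^\vee)\le0$ for all $s$,
it follows from 3) and (K4). In the remaining case choose $s$ with
$\gamma(\gamma_s^\vee)>0$. The weight $R_s\gamma$ has smaller height, and it is
positive because it keeps a positive coordinate outside $s$. So
$R_s\gamma\in\Sigma$, and $\gamma\in\Sigma$.
\end{proof}

\begin{thm}\label{thmJ}
Let $(I,J)$ be $C$-admissible and choose triples $(E_k,H_k,F_k)$ as in
Definition \ref{defadm}. The subalgebra $\g^J$ generated by $\h^J$ and the
$E_k,F_k$ is the Kac-Moody algebra of the symmetrizable generalized Cartan
matrix $A^J=(\alpha_l(H_k))_{k,l\in I\setminus J}$, with Cartan subalgebra
$\h^J$, and it grades $\g$ finitely. If $A$ is indecomposable, so is $A^J$.
\end{thm}

\noindent\textbf{N.B.} This is Theorem 1.

\begin{proof}
If $J=I$, then $\g$ is finite dimensional and $\g^J=0$. Otherwise we apply
Proposition \ref{criterion} with $\fa=\h^J$, $S=I\setminus J$,
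$\gamma_k=\rho_a(\alpha_k)$ and $\gamma_k^\vee=H_k$.

The $\gamma_k$ are independent, since the annihilator of $\h^J$ is spanned by
the $\alpha_j$, $j\in J$. No vertex of $J\setminus I_k$ is linked to $I_k$, so
$H_k\in\h^J$. As $\h^J\cap\h'_J=0$, the coefficient of $\alpha_k^\vee$ in $H_k$
is nonzero. Hence the $H_k$ form a basis of a complement of $\h'_J$ in $\h'_I$,
and this complement is $\h'_I\cap\h^J$. It contains the common kernel $\h^I$ of
the $\gamma_k$, by \eqref{minimal} for $A$. So we have a realization of $A^J$.

The set $K_k=J\cup\{k\}$ is of finite type by (i). A root restricting to
$n\gamma_k$, $n\ne0$, has a connected support which contains $k$ and lies in
$K_k$. It therefore belongs to $\Delta_{I_k}$, and its value on $H_k$ is $2n$;
by (iii), $n=\pm1$. This is (a). The roots of $\Delta_{I_k}$ with value $\pm2$
on $H_k$ restrict to $\pm\gamma_k$, so $(E_k,H_k,F_k)$ satisfies (b).
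\end{proof}

\section{Arbitrary finite gradations}\label{s3}

From now on $A$ is indecomposable. We first show that a $\Z$-valued degree on
the roots, with finite fibers, can be made nonnegative on a root basis.

\begin{prop}\label{sign}
Let $d:Q\to\Z$ be an additive map which takes each value on only finitely many
roots. Then $d\ge0$ on one of the root bases $\pm w\Pi$, $w\in W$.
\end{prop}

\begin{proof}
Choose $N\ge1$ such that $|d(\alpha)|>\max_i|d(\alpha_i)|$ for all roots
$\alpha$ of height at least $N$. For such a root, $d(\alpha\pm\alpha_i)$ has
the same sign as $d(\alpha)$. For $n\ge N$, let $\fu_n^+$ (resp.\ $\fu_n^-$) be
the sum of the $\g_\alpha$ with $\alpha$ of height at least $n$ and
$d(\alpha)>0$ (resp.\ $d(\alpha)<0$). Then
\begin{equation}\label{shift}
[\h,\fu_n^\pm]\subset\fu_n^\pm,\qquad [e_i,\fu_n^\pm]\subset\fu_n^\pm,\qquad
[f_i,\fu_{n+1}^\pm]\subset\fu_n^\pm .
\end{equation}
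In particular $\fu_N^+$ and $\fu_N^-$ are ideals of the algebra generated by
the $e_i$. Their intersection is zero, so they commute.

Let $\fz_n$ be the centralizer of $\fu_n^-$ in $\g$, and let $\fz$ be the
increasing union of the $\fz_n$. Take $x\in\fz_n$, $u\in\fu_{n+1}^-$, and let
$y$ be an element of $\h$ or a Chevalley generator. By \eqref{shift},
\[
[[y,x],u]=[y,[x,u]]-[x,[y,u]]=0 .
\]
Thus $\fz$ is an ideal of $\g$, and it contains $\fu_N^+$. Suppose that
$\fu_N^+\ne0$. By (K1), some $\fz_n$ contains all the $e_i$ and $f_i$. Then
$\fu_n^-$ is an ideal of $\g$ meeting $\h$ trivially, so $\fu_n^-=0$.

We have shown that $\fu_N^+=0$ or $\fu_n^-=0$ for some $n$. After replacing $d$
by $-d$ if necessary, $d$ is therefore negative on only finitely many positive
roots. Choose $w\in W$ minimizing the number of $\alpha\in\Delta^+$ with
$d(w\alpha)<0$. If $d(w\alpha_i)<0$, this number would be smaller by one for
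$wr_i$, since $r_i$ permutes $\Delta^+\setminus\{\alpha_i\}$. Hence $d\ge0$ on
$w\Pi$.
\end{proof}

Now let $\g$ be finitely $\Sigma$-graded, with grading subalgebra $\m$. We
denote by $\Pi_a=\{\gamma_s\mid s\in\overline I\}$ a root basis of $\Sigma$, by
$\gamma_s^\vee$ the coroots and by $X_s,Y_s$ the Chevalley generators of $\m$.

\begin{thm}\label{adapted}
One can choose $\h$ and $\Pi$ so that $\fa\subset\h$,
$\rho_a(\Delta\cup\{0\})=\Sigma\cup\{0\}$ and
$\rho_a(\Delta^+)\subset\Sigma^+\cup\{0\}$. The set
$J=\{i\mid\rho_a(\alpha_i)=0\}$ is then of finite type, and
$\Delta_J=\{\alpha\in\Delta\mid\rho_a(\alpha)=0\}$.
\end{thm}

\noindent\textbf{N.B.} This is assertion 1) of Theorem 2.

\begin{proof}
By (K5) we may take $\h\supset\fa$. The set of weights
$\rho_a(\Delta\cup\{0\})$ lies in $\Sigma\cup\{0\}$ by definition, and equals
it because $\m\subset\g$. Let $d(\alpha)$ be the height of $\rho_a(\alpha)$
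relative to $\Pi_a$. There are finitely many weights of each height and the
$V_\gamma$ are finite dimensional, so Proposition \ref{sign} applies. We may
thus assume that $d\ge0$ on $\Pi$. For a root $\alpha$, the integer $d(\alpha)$
is positive, zero or negative according as $\rho_a(\alpha)$ is. This gives
$\rho_a(\Delta^+)\subset\Sigma^+\cup\{0\}$ and the description of $\Delta_J$.
Finally $\Delta_J$ is finite, so $J$ is of finite type.
\end{proof}

We keep these choices, define $I'_{re},I'_{im},I_{re},J_{re}$ as in Theorem 2,
and put
\[
\Gamma_s=\{i\in I\mid\rho_a(\alpha_i)=\gamma_s\},\qquad K_s=J\cup\Gamma_s .
\]

\begin{prop}\label{triples}
Each $K_s$ is of finite type, and for $k\in\Gamma_s$ the connected component of
$k$ in $K_s$ is $I_k$. The pair $(I_{re},J_{re})$ is $C$-admissible, and the
triples of Definition \ref{defadm} can be chosen so that
\begin{equation}\label{decomp}
X_s=\sum_{k\in\Gamma_s}E_k,\qquad \gamma_s^\vee=\sum_{k\in\Gamma_s}H_k,\qquad
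Y_s=\sum_{k\in\Gamma_s}F_k .
\end{equation}
\end{prop}

\noindent\textbf{N.B.} This contains assertion 2) of Theorem 2.

\begin{proof}
Roots of $\Delta_{K_s}$ restrict into
$\Z\gamma_s\cap(\Sigma\cup\{0\})=\{0,\pm\gamma_s\}$. So $\Delta_{K_s}$ is
finite and $K_s$ is of finite type. Conversely, since every $\rho_a(\alpha_i)$
lies in $\Sigma^+\cup\{0\}$, a root restricting to $\pm\gamma_s$ has its
support in $K_s$. Hence the triple $(X_s,\gamma_s^\vee,Y_s)$ lies in the
semisimple algebra $\g(K_s)$.

Let $C$ be a connected component of $K_s$. The root $\sum_{i\in C}\alpha_i$
restricts to $|C\cap\Gamma_s|\,\gamma_s$, so $|C\cap\Gamma_s|\le1$. Thus either
$C\subset J$, or $C=I_k$ for a unique $k\in\Gamma_s$. Project the triple onto
the simple ideals $\g(C)$ of $\g(K_s)$. These projections are Lie algebra
homomorphisms and commute with $\ad\fa$. If $C\subset J$, then $\fa$
centralizes $\g(C)$, so $X_s$, $Y_s$ and their bracket project to $0$. Calling
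$(E_k,H_k,F_k)$ the projection onto $\g(I_k)$, we obtain \eqref{decomp}.

Now $H_k\in\h'_{I_k}$, and $\ad H_k$ agrees with $\ad\gamma_s^\vee$ on
$\g(I_k)$. So $\alpha_i(H_k)=2\delta_{i,k}$ for $i\in I_k$, and the eigenvalues
of $\ad H_k$ on $\g(I_k)$ lie in $\{0,\pm2\}$. Conditions (i)--(iii) thus hold
for every $k\in I'_{re}=I_{re}\setminus J_{re}$. As $I_k\subset I_{re}$, the
set $I_k$ is also the component of $k$ in $J_{re}\cup\{k\}$. Hence
$(I_{re},J_{re})$ is $C$-admissible.
\end{proof}

Since $(X_s,\gamma_s^\vee,Y_s)$ lies in $\g(K_s)$, Lemma \ref{finite} gives
\begin{equation}\label{form}
(\gamma_s^\vee|a)=c_s\,\gamma_s(a)\quad(a\in\fa),\qquad c_s=(X_s|Y_s)>0 .
\end{equation}

\begin{lem}\label{real}
The matrix $A_{I_{re}}$ has a realization $\h_{I_{re}}\subset\h$ which contains
$\fa$.
\end{lem}

\begin{proof}
Put $\fb=\h'_{I_{re}}$, so that $\fb^\perp=\h^{I_{re}}$ in $\h$. Put also
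$\fa'=\sum\C\gamma_s^\vee$ and $\fc_a=\bigcap\ker\gamma_s$. Then
$\fc_a\subset\fa'\subset\fb$, by \eqref{minimal} for $\m$ and by
\eqref{decomp}. Every $\alpha_i$ vanishes on $\fc_a$, so
$\fc_a\subset\fb\cap\fb^\perp$.

By \eqref{form}, $\fc_a$ is the orthogonal of $\fa'$ in $\fa$, and no nonzero
element of $\fa'$ is orthogonal to $\fa$. As $\fc_a\subset\fa'$, the form is
nondegenerate on $\fa$, and the orthogonal of $\fc_a$ in $\fa$ is $\fa'$.
Suppose that $a+b\in\fb^\perp$ with $a\in\fa$ and $b\in\fb$. Both $a+b$ and $b$
are orthogonal to $\fc_a$, so $a\in\fa'\subset\fb$. Therefore
$(\fa+\fb)\cap\fb^\perp\subset\fb$.

Let $\fd$ be a complement of $\fa+\fb+\fb^\perp$ in $\h$, and set
$\h_{I_{re}}=(\fa+\fb)\oplus\fd$. The $\alpha_i$, $i\in I_{re}$, remain
independent on $\h_{I_{re}}$ because $\h_{I_{re}}+\fb^\perp=\h$. Their common
kernel there is $(\fa+\fb)\cap\fb^\perp\subset\fb$, which is condition
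\eqref{minimal}.
\end{proof}

\begin{thm}\label{contain}
Define $\g(I_{re})$ by the realization of Lemma \ref{real}, and
$\g(I_{re})^{J_{re}}$ by the triples of Proposition \ref{triples}. Then
$\g(I_{re})^{J_{re}}$ grades $\g(I_{re})$ finitely and contains $\m$, and $\m$
grades both algebras finitely.
\end{thm}

\noindent\textbf{N.B.} This is assertion 3), the last part of Theorem 2.

\begin{proof}
The first claim is Theorem \ref{thmJ} for $\g(I_{re})$. The algebra
$\g(I_{re})^{J_{re}}$ contains $\h_{I_{re}}\cap\h^{J_{re}}\supset\fa$, and it
contains the $X_s,Y_s$ by \eqref{decomp}. So it contains $\m$. Finally, a
subalgebra of $\g$ containing $\m$ is stable under $\ad\fa$, hence is the
direct sum of its intersections with the finite dimensional spaces $V_\gamma$,
$\gamma\in\Sigma\cup\{0\}$.
\end{proof}

\section{Maximal gradations}\label{s4}

We keep the notation of section \ref{s3}. Following \cite{br}, a finite
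gradation is \emph{maximal} if $J=I'_{im}=\emptyset$. Whenever
$I'_{im}=\emptyset$ we have $I_{re}=I$, because $I$ is connected. Then
$\m\subset\g^J\subset\g$, and the gradation of $\g^J$ by $\m$ is maximal, since
the simple roots of $\g^J$ restrict into $\Pi_a$. The two results below are
also from \cite{br}.

\begin{prop}
For $k\in I'_{im}$, the root $\rho_a(\alpha_k)$ is imaginary. If $A$ is of
finite, affine or hyperbolic type, then $I'_{im}=\emptyset$.
\end{prop}

\begin{proof}
The inverse of a Cartan matrix of finite type has nonnegative entries
\cite[Thm.~4.3]{kac}. So, by \eqref{decomp}, each $\gamma_s^\vee$ is a
nonnegative combination of the $\alpha_i^\vee$, $i\in I_{re}$. Let
$k\in I'_{im}$. As $k\notin I_{re}$, the positive root
$\gamma=\rho_a(\alpha_k)=\sum n_s\gamma_s$ satisfies
$\gamma(\gamma_s^\vee)\le0$ for all $s$. It is imaginary by (K4).

Put $z=\sum n_sc_s^{-1}\gamma_s^\vee\ne0$. By \eqref{form},
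$(z|z)=\gamma(z)\le0$. If $A$ is of finite, affine or hyperbolic type, the
components of the proper subset $I_{re}$ are of finite or affine type, so the
form is positive semidefinite on $\sum_{i\in I_{re}}\R\alpha_i^\vee$
\cite[Prop.~4.7]{kac}. Hence $z$ is orthogonal to all the $\gamma_s^\vee$. By
\eqref{form} it is killed by all the $\gamma_s$, and so by all the $\alpha_i$.
But $z$ is a nonnegative combination of coroots whose support is a nonempty
proper subset of $I$. Any vertex $i$ outside this support and linked to it has
$\alpha_i(z)<0$, a contradiction.
\end{proof}

A surjection $\rho:I\to\overline I$ with fibers $\Gamma_s$ is an
\emph{admissible quotient} if no two vertices of a fiber are linked and if, for
$s\ne t$, the sum $\sum_{i\in\Gamma_s}a_{i,j}$ is the same for all
$j\in\Gamma_t$.

\begin{prop}
For a maximal gradation, the map $\rho$ defined by
$\rho_a(\alpha_i)=\gamma_{\rho(i)}$ is an admissible quotient, and after
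rescaling the $e_i,f_i$ one has
\begin{equation}\label{fold}
X_s=\sum_{i\in\Gamma_s}e_i,\qquad
\gamma_s^\vee=\sum_{i\in\Gamma_s}\alpha_i^\vee,\qquad
Y_s=\sum_{i\in\Gamma_s}f_i .
\end{equation}
Every admissible quotient arises in this way.
\end{prop}

\begin{proof}
For a maximal gradation, $K_s=\Gamma_s$ and $I_k=\{k\}$. By Proposition
\ref{triples} the fibers contain no link, and \eqref{decomp} becomes
\eqref{fold}. For $j\in\Gamma_t$ we get
$\sum_{i\in\Gamma_s}a_{i,j}=\gamma_t(\gamma_s^\vee)$, so $\rho$ is admissible.

Conversely let $\rho$ be admissible, and define $\sltwo$-triples by
\eqref{fold}. Let $\h^\rho$ be the subspace of $\h$ on which
$\alpha_i=\alpha_j$ whenever $\rho(i)=\rho(j)$. It contains
$\fa'=\sum\C\gamma_s^\vee$, and the $\alpha_i$ induce on it independent forms
$\gamma_s$, $s\in\overline I$, with common kernel $\h^I$. Take
$\fa=\fa'\oplus\fd$, where $\fd$ is a complement of $\fa'+\h^I$ in $\h^\rho$.
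The $\gamma_s$ remain independent on $\fa$ and $\fa\cap\h^I\subset\fa'$, so we
have a realization by \eqref{minimal}. Here $K_s=\Gamma_s$ and
$\Delta_{K_s}=\{\pm\alpha_i\mid i\in\Gamma_s\}$. Proposition \ref{criterion}
therefore applies, and the resulting gradation is maximal with quotient map
$\rho$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ba} N. Bardy, \emph{Syst\`emes de racines infinis}, M\'em. Soc. Math.
France (N.S.) \textbf{65} (1996).

\bibitem{bz} G. Benkart and E. Zelmanov, \emph{Lie algebras graded by finite
root systems and intersection matrix algebras}, Invent. Math. \textbf{126}
(1996), 1--45.

\bibitem{bl} H. Ben Messaoud and M. Layouni, \emph{On gradations of
decomposable Kac-Moody Lie algebras by Kac-Moody root systems}, J. Lie Theory
\textbf{32} (2022), 937--971.

\bibitem{br} H. Ben Messaoud and G. Rousseau, \emph{Kac-Moody Lie algebras
graded by Kac-Moody root systems}, J. Lie Theory \textbf{24} (2014), 321--350.
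We refer to the preprint version, arXiv:1207.4921.

\bibitem{bmo} S. Berman and R. V. Moody, \emph{Lie algebras graded by finite
root systems and the intersection matrix algebras of Slodowy}, Invent. Math.
\textbf{108} (1992), 323--347.

\bibitem{dhn} T. Damour, M. Henneaux and H. Nicolai, \emph{$E_{10}$ and a small
tension expansion of M theory}, Phys. Rev. Lett. \textbf{89} (2002), 221601.

\bibitem{gk} O. Gabber and V. G. Kac, \emph{On defining relations of certain
infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. (N.S.) \textbf{5}
(1981), 185--189.

\bibitem{kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third
edition, Cambridge University Press, 1990.

\bibitem{n1} J. Nervi, \emph{Alg\`ebres de Lie simples gradu\'ees par un
syst\`eme de racines et sous-alg\`ebres $C$-admissibles}, J. Algebra
\textbf{223} (2000), 307--343.

\bibitem{n2} J. Nervi, \emph{Affine Kac-Moody algebras graded by affine root
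systems}, J. Algebra \textbf{253} (2002), 50--99.

\bibitem{pk} D. H. Peterson and V. G. Kac, \emph{Infinite flag varieties and
conjugacy theorems}, Proc. Nat. Acad. Sci. U.S.A. \textbf{80} (1983),
1778--1782.

\bibitem{rub} H. Rubenthaler, \emph{Construction de certaines sous-alg\`ebres
remarquables dans les alg\`ebres de Lie semi-simples}, J. Algebra \textbf{81}
(1983), 268--278.

\end{thebibliography}

\end{document}
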